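\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\pr}{\par\vspace{2mm}\noindent[{\bf Proof}]\quad}
\newcommand{\prend}{\hfill$\square$\par\vspace{3mm}}
\newcommand{\1}{{\bf 1}}
\newcommand{\w}{\tilde{\omega}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CA}{{\cal A}}
\newcommand{\CE}{{\cal E}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CK}{{\cal K}}
\newcommand{\CM}{{\cal M}}
\newcommand{\CP}{{\cal P}}
\newcommand{\CR}{{\cal R}}
\newcommand{\CY}{{\cal Y}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Vir}{{\rm Vir}}
\newcommand{\br}[1]{\langle #1\rangle}
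\newtheorem{thm}{Theorem}[section]
\newtheorem{prn}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cry}[thm]{Corollary}

\begin{document}

\title{Intertwining operators and modular invariance\\
for arbitrary vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Miyamoto's theorem on intertwining operators of type
$\binom{W}{U\ W}$ to an arbitrary vertex operator algebra $V$ and an
arbitrary module $U$. A one point function on the torus with a pole of bounded
order at the cusp and horizontal growth $e^{O(\rho)}$ is a pseudo-trace function
whenever $\int_1^\infty\rho(r)r^{-2}dr$ converges. This fails for every concave
$\rho$ for which the integral diverges. We deduce modular invariance with
continuous spectrum, and we remove rationality from Miyamoto's theorem.
Conversely, we show that every vector-valued modular form of any complex weight
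comes from a module satisfying his condition $C_{[2,0]}$.
\end{abstract}

\section{Introduction}
Let $V$ be a vertex operator algebra of central charge $c$ and let $U$ be a
$V$-module. An intertwining operator $I$ of type $\binom{W}{U\ W}$ has a trace
function
$$S^I(u,\tau)=\tr_W o^I(u)q^{L(0)-c/24}\qquad(u\in U,\ q=e^{2\pi i\tau}).$$
These functions solve a modular invariant system of linear equations, whose
solutions form the space $C_1(U)$ of one point functions. Extending Zhu's theorem
\cite{Zh}, Miyamoto \cite[Theorems 4.15 and 5.1]{Mi1} proved that the $S^I$ span
$C_1(U)$, and so span a modular invariant space. His two main hypotheses are that
$V$ is rational and that $U$ satisfies the finiteness condition $C_{[2,0]}$.

Yamauchi \cite{Ya} gave an orbifold version, and Huang \cite{Hu1} treated products
of intertwining operators. For $C_2$-cofinite $V$, rationality can be dropped if
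traces are replaced by pseudo-traces \cite{Mi2,AN,Fi,Hu2,GZ}. For quasi-lisse $V$
there are modular differential equations \cite{AK,SYZ} and, under further
finiteness and semisimplicity conditions, a spanning theorem for charged blocks
\cite{AEL}. A simple rational $V$ of CFT type is now known to be $C_2$-cofinite if
it is finitely strongly generated \cite{DGRZ} or unitary \cite{DRXZ}. All these
results impose a finiteness condition on $V$.

The universal Virasoro algebra suggests that no such condition is needed. If
$c=2h(5-8h)/(2h+1)$, it has a module $U$ with $C_1(U)=\C\eta^{2h}$, and here $h$ is
any complex number other than $-\frac12$ (Section 6.1). The four examples of
\cite{Mi1} are the cases $h=\frac12,\frac1{10},\frac25,\frac17$. For $U=V$ the
space $C_1(U)$ has infinite dimension, but the character
$\chi=q^{(1-c)/24}(1-q)/\eta$ still transforms into an integral of characters:
$$\chi(-1/\tau)=\sqrt2\int_{\R}(\cos4\pi p_0p-\cos4\pi p_1p)\,
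\frac{q^{p^2}}{\eta(\tau)}\,dp,\qquad p_j^2=j+\frac{1-c}{24}.$$
Formulas of this kind have been computed for many individual algebras, see
\cite{CR,CM}.

Our purpose is to prove a theorem which covers both situations and assumes
nothing about $V$. We use pseudo-traces over an algebra which may have infinite
dimension, so that $L(0)$ may have continuous spectrum (Definition
\ref{d:trace}). Let $\rho$ be concave and increasing, with $\rho(r)\ge\log(1+r)$.
A one point function $S$ has {\it growth $\rho$} if there is $s\in\C$ such that
\begin{equation}\label{growth}
|S(u,\tau)|\le Ce^{C\rho(|\re\tau|)}|q^s|\qquad(\im\tau\ge\delta)
\end{equation}
for all $u\in U$ and $\delta>0$, with $C$ depending on $u$ and $\delta$. The
decisive condition turns out to be
\begin{equation}\label{logint}
\int_1^\infty\frac{\rho(r)}{r^2}\,dr<\infty .
\end{equation}
We prove the following.
\begin{enumerate}
\item If (\ref{logint}) holds, then for all $V$ and $U$ every one point function of
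growth $\rho$ is a trace function (Theorem \ref{t:main}). In particular, the trace
functions which have polynomial growth after multiplication by a power of $\eta$
form a modular invariant space (Theorem \ref{t:mod}).
\item If $U$ satisfies $C_{[2,0]}$, no growth assumption is needed. So the
conclusion of \cite{Mi1} holds, with pseudo-traces, for every $V$ and for complex
weights (Theorems \ref{t:fin} and \ref{t:mod}). For rational $V$ the traces are
ordinary ones (Corollary \ref{c:rat}).
\item If (\ref{logint}) fails, then so does the first assertion of 1, even when all
modular transforms of $S$ have growth $\rho$ (Theorem \ref{t:sharp}).
\item The functions $S(u,\tau)$ obtained in 2 from homogeneous $u$ are exactly the
components of vector-valued modular forms, with no restriction on the weight or
the representation (Theorem \ref{t:all}).
\end{enumerate}
The algebras constructed for 3 and 4 are not simple. We do not decide whether the
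growth condition is automatic for every rational $V$. That would follow from the
conjecture that rationality implies $C_2$-cofiniteness.

The algebraic half of the proof, in Section 3, passes from one point functions to
symmetric functions on an algebra of modes. This idea comes from
\cite{Zh,Mi2,Hu2,GZ}, and our algebra is a variant of the enveloping algebra of
\cite{FZ}. We carry it out without finiteness by using rational functions, in the
spirit of Li's regular representation \cite{Li2}. The analytic half, in Section 4,
supplies a substitute for the $q$-expansion when there is no differential
equation of finite order.

\section{Preliminary results}
\subsection{Vertex operator algebras}
Throughout, $(V,Y,\1,\omega)$ is any vertex operator algebra, and
$U=\bigoplus_{n\ge0}U_{h+n}$ $(h\in\C)$ is any $V$-module graded by finite
dimensional eigenspaces of $L(0)$. An {\it admissible} module is an $\N$-graded
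weak module $W=\bigoplus_{n\ge0}W(n)$. No condition is put on $\dim W(n)$ or on the
action of $L(0)$ on $W(n)$. We call $V$ rational if all admissible modules are
completely reducible. In that case there are finitely many irreducible ones, and
they are ordinary \cite{DLM}.

Put $Y[a,z]=Y(e^{zL(0)}a,e^z-1)=\sum a[n]z^{-n-1}$, $\w=\omega-c/24$ and
$L[n]=\w[n+1]$. Then $(V,Y[\ ,\ ],\1,\w)$ with its module $(U,Y[\ ,\ ])$ is
isomorphic to the original pair \cite{Zh,Hu1}, and $L[-1]=L(-1)+L(0)$. We write
$U_{[k]}$ for the eigenspaces of $L[0]$. The module $U$ satisfies {\it condition
$C_{[2,0]}$} if the span $C_{[2,0]}(U)$ of all $a[-2]u$ and $a[0]u$ has finite
codimension. For a Laurent series $f(z)$ we set
$$a\br f=\Res_zf(z)Y[a,z].$$

Let $\CK=\C[x^{\pm1},(x-1)^{-1}]$. We view $f\in\CK$ as a Laurent series in $z$ by
$x=e^z$, and we write $\sum f_j^\infty x^j$ and $\sum f_j^0x^j$ for its expansions at
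$x=\infty$ and $x=0$. Suppose that $W=\bigoplus_{n\ge0}W(n)$ carries operators
$o_k(b):W(n)\to W(n-k)$, linear in $b\in V\oplus U$. For homogeneous $a\in V$ and
$u\in U$ put
\begin{equation}\label{modes}
Y^W(a,z)=\sum_{k\in\Z}o_k(a)z^{-k-\wt a},\qquad
I(u,z)=\sum_{k\in\Z}o_k(u)z^{-k-\wt u}.
\end{equation}
Then $W$ is an admissible module and $I$ is an intertwining operator if and only if
\begin{gather}
o_k(a\br fb)=\sum_jf_j^\infty o_j(a)o_{k-j}(b)-\sum_jf_j^0o_{k-j}(b)o_j(a),
\label{J}\\
o_k(\1)=\delta_{k,0},\qquad o_k(L[-1]b)=-k\,o_k(b)\label{J2}
\end{gather}
for all $a\in V$, $b\in V\oplus U$ and $f\in\CK$. Indeed, for
$f=x^{m+1-\wt a}(x-1)^l$ we have $a\br f=\sum_i\binom mia(l+i)$, and (\ref{J}) is the
component form of the Jacobi identity. We abbreviate $o_0$ to $o$.

\subsection{Elliptic functions}
Let $\CH$ be the upper half-plane, $\tau=\tau_1+i\tau_2$,
$\theta=\frac1{2\pi i}\frac d{d\tau}$ and $\Delta=\eta^{24}$. For even $k\ge2$ let
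$$E_k=-\frac{B_k}{k!}+\frac2{(k-1)!}\sum_{n\ge1}\frac{n^{k-1}q^n}{1-q^n}.$$
The ring of modular forms is $\CM=\C[E_4,E_6]$. On functions of weight $k\in\C$ we
use the derivative $\partial=\theta+kE_2$. For example $\partial E_4=14E_6$. Put
$$\zeta=\frac1z-\sum_{k\ge2}E_{2k}z^{2k-1},\qquad
\wp=-\zeta'=z^{-2}+3E_4z^2+5E_6z^4+7E_8z^6+\cdots.$$
The function $g=\zeta-E_2z$ has the expansion
\begin{equation}\label{gexp}
g=\frac12\,\frac{x+1}{x-1}-\sum_{d\ge1}\frac{q^d}{1-q^d}(x^d-x^{-d})\ \in\ \CK[[q]].
\end{equation}

Let $\CE$ be the $\CM$-span of $1,\wp,\wp',\wp'',\dots$. It is a ring, and its
elements have no residue. From (\ref{gexp}) and $\wp=-g'-E_2$ we read off
\begin{equation}\label{period}
g_j^\infty-q^jg_j^0=\delta_{j,0},\qquad f_j^\infty=q^jf_j^0\quad(f\in\CE).
\end{equation}
We also see that the coefficient of $q^n$ in $f\in\CE$ has poles of order at most
$n$ at $x=0$ and $x=\infty$. Let $\partial$ act on the coefficients of a series in
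$z$. The classical identity $(\partial-\zeta\partial_z)\wp=2\wp^2-20E_4$ (cf.\
\cite[Section 2.2]{SYZ}) and
$[\partial_z,\partial-\zeta\partial_z]=\wp\partial_z$ give
\begin{equation}\label{FS}
(\partial-\zeta\partial_z)\CE\subseteq\CE .
\end{equation}
For an $\CM$-module $X$, we call $F\in X((z))$ {\it elliptic} if $F\in\CE X$.

\begin{lmm}\label{l:ell}
$F$ is elliptic if and only if $\Res_zfF=0$ for all $f\in\CE$. An elliptic series
in $zX[[z]]$ is zero.
\end{lmm}

\pr The condition is necessary because $\CE$ is a ring without residues. If it
holds, then $F$ has no term $z^{-1}$, and after subtracting an elliptic series we
may assume $F\in zX[[z]]$. Now $\Res_z\wp^{(i)}F$ is a nonzero multiple of the
coefficient of $z^{i+1}$ in $F$. Hence $F=0$. \prend

\subsection{Equations}
We consider the following equations for a linear map $S$ on $U$, extended linearly
over the $E_k$:
\begin{gather}
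S(a\br1u)=S(a\br\wp u)=0\qquad(a\in V,\ u\in U),\label{C1}\\
\theta S(u)=S(\w\br gu)\qquad(u\in U).\label{C2}
\end{gather}
For $u\in U_{[k]}$, (\ref{C2}) says $\partial S(u)=S(\w\br\zeta u)$. Since
$(L[-1]a)\br f=-a\br{f'}$, Lemma \ref{l:ell} shows that (\ref{C1}) holds if and only
if $S(Y[a,z]u)$ is elliptic for all $a$ and $u$.

\begin{dfn}
A one point function is a solution of (\ref{C1}) and (\ref{C2}) with values in the
holomorphic functions on $\CH$. A formal one point function is a solution with
values in $\CF=\C[[\tau]][[y]]$, where $q=e^{2\pi i\tau}\in\C[[\tau]]$ and the series
$E_k(q)$ acts as $E_k(qy)$.
\end{dfn}

The one point functions form the space $C_1(U)$ of \cite[Definition 4.2]{Mi1}. The
variable $y$ will count the level in an admissible module.

\section{Trace functions}
Let $B$ be an associative algebra with unit and let $\phi:B\to\C$ be a linear
function with $\phi(bb')=\phi(b'b)$. If $P$ is a finitely generated projective right
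$B$-module with dual bases $p_i,p_i^*$, the pseudo-trace of a $B$-endomorphism $\alpha$ is
$\tr^\phi_P\alpha=\sum_i\phi(p_i^*(\alpha p_i))$. It does not depend on the bases, and
$\tr^\phi_P\alpha\beta=\tr^\phi_{P'}\beta\alpha$ for $\beta:P\to P'$ and
$\alpha:P'\to P$.

\begin{dfn}\label{d:trace}
Let $W$ be an admissible module with a commuting right action of $B$ for which each
$W(n)$ is finitely generated and projective. Let $I$ be an intertwining operator of
the form (\ref{modes}) commuting with $B$. Put
$$t_n(u,\tau)=\tr^\phi_{W(n)}o(u)q^{L(0)-c/24}
=\sum_{j\ge0}\frac{(2\pi i\tau)^j}{j!}\tr^\phi_{W(n)}o(u)\Bigl(L(0)-\frac c{24}\Bigr)^j$$
and $T^I_\phi=\sum_nt_ny^n$. If all $t_n(u,\cdot)$ are entire and
$\sum_n|t_n(u,\tau)|$ converges locally uniformly on $\CH$ for each $u$, we call
$S^I_\phi=\sum_nt_n$ a trace function.
\end{dfn}

For $B=\C$ these are ordinary traces. For $\dim B<\infty$ they are the
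pseudo-traces of \cite{AN,Fi}. If $B$ is an algebra of functions and $\phi$ is a
measure, they are integrals of traces over a family of modules. The next
proposition is Zhu's recursion \cite{Zh}, \cite[Section 3]{Mi1}.

\begin{prn}\label{p:rec}
$T^I_\phi$ is a formal one point function. Every trace function lies in $C_1(U)$.
\end{prn}

\pr Write $T=T^I_\phi$ and
$A_j=\sum_ny^n\tr^\phi_{W(n)}o_j(a)o_{-j}(u)q^{L(0)-c/24}$. By cyclicity, exchanging
the two modes multiplies this series by $(qy)^j$. So (\ref{J}) gives
$$T(a\br fu)=\sum_j\bigl(f_j^\infty-(qy)^jf_j^0\bigr)A_j\qquad(f\in\CK[[qy]]).$$
By (\ref{period}) this is zero for $f=1,\wp$, and it is $A_0$ for $f=g$. For $a=\w$ we
have $A_0=\theta T(u)$. Under absolute convergence we may put $y=1$. \prend

We now construct one triple $(B,W,I)$ which yields all formal one point functions.
Give $\tilde V=V\oplus U$ the vertex algebra structure extending $Y[\ ,\ ]$ in which
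$Y[u,z]a=e^{zL[-1]}Y[a,-z]u$ and $Y[u,z]u'=0$ for $a\in V$ and $u,u'\in U$
\cite[Section 4.8]{LL}. Consider the quiver with vertices $n\in\N$ and arrows
$o_k(a)$ from $n$ to $n-k$, depending linearly on $a\in\tilde V$. Let $\CA$ be its
path algebra modulo (\ref{J}) and (\ref{J2}), imposed at every vertex for all
$a,b\in\tilde V$. Paths are composed from right to left. A path through a negative
integer is read as zero, so that the sums in (\ref{J}) are finite.

Let $e_n$ be the idempotent at $n$, let $B=\C1\oplus\CA$, and let $W=\CA$ with
$W(n)=e_nB$. Left multiplication by the arrows makes $W$ an admissible module with
an intertwining operator $I$ as in Definition \ref{d:trace}. We call $(B,W,I)$ the
{\it universal triple}. Note that $\tr^\phi_{W(n)}o(u)=\phi(o(u)e_n)$.

\begin{lmm}\label{l:arrow}
In $\CA$ every path is equal to a single arrow.
\end{lmm}

\pr We have $e_n=o(\1)e_n$. Given $j,k,n$, choose $f\in\CK$ such that $f-x^j$
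vanishes to high order at $\infty$ and $f$ vanishes to high order at $0$. Then
(\ref{J}) reduces to $o_k(a\br fb)e_n=o_j(a)o_{k-j}(b)e_n$. \prend

Let $T$ be a formal one point function. Let $\ell=\sum\ell_ny^n$ be its value at
$\tau=0$, extended by zero on $V$. Then $\ell\circ L[-1]=0$. By skew symmetry,
$\ell(Y[a,z]b)$ is elliptic for all $a,b\in\tilde V$, with $y$ in place of $q$. So
$\ell_n(Y[a,z]b)$ lies in $\CK$ and has poles of order at most $n$ at $0$ and $\infty$.

\begin{lmm}\label{l:rat}
For $a_1,\dots,a_r\in\tilde V$, the series $\ell_n(Y[a_1,z_1]\cdots Y[a_r,z_r]\1)$ is
the expansion at $x_i=e^{z_i}$ of a function
$$F_n(a_1,x_1;\dots;a_r,x_r)\in\C[x_i^{\pm1},(x_i-x_j)^{-1}].$$
(a) $F_n$ is symmetric in the pairs $(a_i,x_i)$ and homogeneous of degree $0$.\\
(b) The expansion of $F_n(\dots;a,xe^z;b,x;\dots)$ in $z$ is
$F_n(\dots;Y[a,z]b,x;\dots)$.\\
(c) If $x_i,\dots,x_r$ are multiplied by $t$, then $F_n$ has a pole of order at most
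$n$ at $t=0$.
\end{lmm}

\pr Multiply the series by $\prod_{i<j}(x_i-x_j)^N$ with $N$ large. By locality we
get a power series $P$ in the $z_i$ which does not depend on the order of the
operators. Put $a_i$ first. The coefficient in $P$ of a monomial in the other
variables is then an element of $\CK$ in $x_i$ without pole at $1$. It is therefore a
Laurent polynomial, with exponents between $-n$ and $n+N(r-1)$. This holds for each
$i$, so $P$ is a Laurent polynomial in $x_1,\dots,x_r$ with exponents in that range.

This gives $F_n$ and its symmetry. Homogeneity follows from $\ell\circ L[-1]=0$, and
(b) is associativity in $\tilde V$. For (c), put $x_j=te^{z_j}$ for $j\ge i$ and
expand successively in $z_r,\dots,z_i$. By (b) each coefficient has the form
$F_n(a_1,x_1;\dots;a_{i-1},x_{i-1};b,t)$, whose pole at $t=0$ has order at most $n$ by
the bound on exponents. So for $m>n$ the coefficient of $t^{-m}$ is a rational
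function with zero expansion, and it vanishes. \prend

\begin{thm}\label{t:formal}
Every formal one point function $T$ equals $T^I_\phi$ for the universal triple and
some symmetric linear function $\phi$ on $B$.
\end{thm}

\pr Define $\phi(o_{k_1}(a_1)\cdots o_{k_r}(a_r)e_n)$ to be the coefficient of
$x_1^{-k_1}\cdots x_r^{-k_r}$ in the expansion of $F_n(a_1,x_1;\dots;a_r,x_r)$ for
$|x_1|>\dots>|x_r|$. Put $\phi(e_n)=\phi(1)=0$. By Lemma \ref{l:rat}(a) this vanishes
on paths which are not closed. By (c) it vanishes if $k_i+\dots+k_r>n$ for some $i$,
that is, on paths through a negative integer. It respects (\ref{J2}), since
inserting $\1$ does not change $F_n$ and $L[-1]$ acts on $a_i$ as $x_i\partial_{x_i}$.

To check (\ref{J}), multiply it on both sides by paths so that it becomes closed.
In the corresponding $F_n$, give $a$ and $b$ the variables $x$ and $x'$. Expand all
denominators except $x-x'$, and take the coefficient in the other variables
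prescribed by the two paths. Only finitely many terms of the geometric series
contribute, so we obtain $(x')^{-k}R(x/x')$ with $R\in\CK$. The terms containing
$o_j(a)o_{k-j}(b)$ and $o_{k-j}(b)o_j(a)$ have the values $R^\infty_{-j}$ and
$R^0_{-j}$. By (b), the term containing $o_k(a\br fb)$ has the value
$\Res_zf(e^z)R(e^z)$. Thus (\ref{J}) is the residue theorem for $fR\,dx/x$, and $\phi$
is well defined on $B$.

By Lemma \ref{l:arrow} it suffices to test symmetry on two arrows. Applying
(\ref{period}) with $j=-k$ to $\ell(Y[a,z]b)$ gives
$$\phi(o_k(a)o_{-k}(b)e_n)=\phi(o_{-k}(b)o_k(a)e_{n+k}),$$
as required. Finally $\phi(o(u)e_n)=\ell_n(u)$, so $T$ and $T^I_\phi$ agree at
$\tau=0$. Both satisfy (\ref{C2}), which determines the higher coefficients in $\tau$
inductively. \prend

\section{The space of one point functions on the torus}
A {\it gauge} is a concave increasing function $\rho$ on $[0,\infty)$ with
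$\rho(r)\ge\log(1+r)$. It is subadditive, and $\rho(Cr)\le C\rho(r)$ for $C\ge1$. For
$s\in\C$, let $\CP_s$ be the space of holomorphic functions on $\CH$ which satisfy a
bound (\ref{growth}) for each $\delta>0$. It is stable under $\theta$, by Cauchy's
estimate, and under multiplication by functions holomorphic on $|q|<1$. Thus $S$ has
growth $\rho$ when $S(U)\subseteq\CP_s$ for some $s$.

Theorem \ref{t:formal} reduces our problem to cutting $S$ into levels, compatibly
with $q$ and $\theta$. We use the classical construction of Ingham \cite{In}.

\begin{lmm}\label{l:kappa}
If (\ref{logint}) holds, there is an entire function $\kappa$ with
$\kappa(m)=\delta_{m,0}$ for $m\in\Z$ and
$\kappa(t)=O(e^{5|\im t|-C\rho(|t|)})$ for every $C$.
\end{lmm}

\pr We have $\sum2^{-m}\rho(2^m)<\infty$. Choose $n_m\in\N$ with
$n_m/\rho(2^m)\to\infty$ and $\sum2^{-m}n_m\le1$, and put
$$\kappa(t)=\frac{\sin\pi t}{\pi t}\prod_{m\ge1}
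\Bigl(\frac{\sin2^{-m}t}{2^{-m}t}\Bigr)^{n_m}.$$
Since $|\sin w/w|\le e^{|\im w|}\min(1,|w|^{-1})$, we get
$|\kappa(t)|\le e^{5|\im t|-n_m}$ for $2^{m+2}\le|t|\le2^{m+3}$. In this range
$\rho(|t|)\le8\rho(2^m)$. \prend

\begin{lmm}\label{l:cut}
Assume (\ref{logint}). There are linear maps $\Pi_n$ $(n\in\Z)$ from $\CP_s$ to entire
functions with the following properties.\\
(a) $\Pi_n=0$ for $n<0$.\\
(b) $\sum_n\Pi_nf=f$, absolutely and locally uniformly on $\CH$.\\
(c) $\Pi_n\theta=\theta\Pi_n$, and $\Pi_n(Ef)=\sum_{j=0}^nc_jq^j\Pi_{n-j}f$ if
$E=\sum c_jq^j$ is holomorphic on $|q|<1$.\\
(d) $|\Pi_nf(\tau)|\le Ce^{C\rho(|\tau_1|)+5|\tau_2|}|q^{s+n}|$ on $\C$, with $C$
depending on $n$ and $f$.
\end{lmm}

\pr Define
$$\Pi_nf(\tau)=\int_{\R+i\delta}\kappa(\tau-\sigma)\,
e^{2\pi i(s+n)(\tau-\sigma)}f(\sigma)\,d\sigma\qquad(\delta>0).$$
By Lemma \ref{l:kappa} and the subadditivity of $\rho$, the integral converges and is
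entire in $\tau$. By Cauchy's theorem it does not depend on $\delta$. Moreover
\begin{equation}\label{est}
|\Pi_nf(\tau)|\le C|q^{s+n}|\exp\bigl(C\rho(|\tau_1|)+5|\tau_2-\delta|+2\pi n\delta\bigr),
\end{equation}
where $C$ is independent of $n$, and independent of $\delta$ for $\delta\ge1$. This
gives (d). Letting $\delta\to\infty$ gives (a), because $5<2\pi$. Taking
$\delta<\tau_2$ gives the convergence in (b).

For $\delta=\tau_2$ we have $\Pi_nf(\tau)=\int_\R G(t)e^{2\pi int}dt$ with
$G(t)=\kappa(t)e^{2\pi ist}f(\tau-t)$. This shows that $\Pi_n$ commutes with $\theta$.
Poisson summation gives $\sum_n\Pi_nf(\tau)=\sum_mG(m)=f(\tau)$.

Finally, $\Pi_n(qf)=q\Pi_{n-1}f$ by definition. So $\Pi_n$ kills $q^{n+1}\CP_s$ by
(a), and (c) follows. \prend

We can now prove the main theorem.

\begin{thm}\label{t:main}
Let $V$ be any vertex operator algebra, $U$ any $V$-module, and $\rho$ a gauge
satisfying (\ref{logint}). Then every $S\in C_1(U)$ of growth $\rho$ is a trace
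function $S^I_\phi$ of the universal triple.
\end{thm}

\pr Put $t_n(u)=\Pi_nS(u)$ and apply $\Pi_n$ to (\ref{C1}) and (\ref{C2}). By Lemma
\ref{l:cut}(c), the resulting identities say that $T=\sum_{n\ge0}t_ny^n$ is a formal
one point function. Theorem \ref{t:formal} gives $T=T^I_\phi$, and Lemma
\ref{l:cut}(b) gives $S=S^I_\phi$. \prend

For $\rho(r)=\log(1+r)$, Lemma \ref{l:cut}(d) and the Paley--Wiener--Schwartz theorem
show that the trace on $W(n)$ is the integral of $q^\lambda$ against a distribution
supported in the interval $s+n+(-1,1)$. Under condition $C_{[2,0]}$ the spectrum is
discrete.

\begin{thm}\label{t:fin}
Let $V$ be arbitrary and suppose $m=\dim U/C_{[2,0]}(U)<\infty$. Then
$\dim C_1(U)\le m$, and every element of $C_1(U)$ is a trace function. More
precisely, $C_1(U)$ is spanned by trace functions of growth $\log(1+r)$, each taken
on a module $W$ with $(L(0)-\mu-n)^mW(n)=0$ for some $\mu\in\C$ and all $n$.
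\end{thm}

\pr We start as in \cite[Section 4]{Mi1}. Choose $L[0]$-homogeneous $u_1,\dots,u_m$
spanning $U$ modulo $C_{[2,0]}(U)$. The difference $a\br\wp u-a[-2]u$ involves only
vectors of lower weight. By induction on the weight, each $u\in U$ has
$f_1,\dots,f_m\in\CM$ with $S(u)=\sum f_iS(u_i)$ for all $S\in C_1(U)$. By (\ref{C2}),
the column $\vec S=(S(u_i))_i$ solves a system $\theta\vec S=A(q)\vec S$ with $A$
holomorphic on $|q|<1$. Hence $\dim C_1(U)\le m$.

The point $q=0$ is a regular singular point of this system. Separating the exponents
modulo $\Z$, we see that $C_1(U)$ is spanned by elements
$$S(u,\tau)=\sum_{j<m}\tau^jq^\lambda f_j(u,q)=\sum_{n\ge0}q^{\lambda+n}p_n(u,\tau).$$
Here $\lambda$ is independent of $u$, the $f_j$ are holomorphic on $|q|<1$, and the
$p_n$ are polynomials in $\tau$ of degree less than $m$. Such an $S$ has growth
$\log(1+r)$, with $s=\lambda-1$.

The series $T=\sum y^nq^{\lambda+n}p_n$ is a formal one point function. Let $\phi$ be
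as in the proof of Theorem \ref{t:formal}, so that $S=S^I_\phi$. The operator $\Omega$
given by $o(\w)-\lambda-n$ at the vertex $n$ commutes with all arrows, by (\ref{J})
and (\ref{J2}). For $u\in U$ we have
$\phi(o(u)\Omega^me_n)=(\theta^mp_n)(u,0)=0$, and $\phi$ vanishes on paths labelled
by $V$ alone. By Lemma \ref{l:arrow}, $\phi$ kills the ideal $\CA\Omega^m$. Replacing
$\CA$ by $\CA/\CA\Omega^m$ gives the last assertion, with $\mu=\lambda+c/24$. \prend

\begin{cry}\label{c:rat}
Suppose that $V$ is rational, with irreducible modules $W^1,\dots,W^d$, and that
(\ref{logint}) holds. Then every $S\in C_1(U)$ of growth $\rho$ is the ordinary trace
function of an intertwining operator on $W^1\oplus\dots\oplus W^d$.
\end{cry}

\pr Take $W$ and $\phi$ from Theorem \ref{t:main}. We have
$W=\bigoplus_{i,l}W^i\otimes P_{il}$, where $P_{il}$ is the space of $V$-homomorphisms
$W^i\to W$ raising the level by $l$. It is a finitely generated projective
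$B$-module, being a summand of $W(l)$. Take the diagonal block of $I$ at $(i,l)$ and
apply $\tr^\phi_{P_{il}}$. This gives an intertwining operator $I^{il}$ of type
$\binom{W^i}{U\ W^i}$. If $h_i$ is the lowest weight of $W^i$, then
$$q^{-s-n}t_n(u,\tau)=\sum_{i,\ l\le n}q^{\nu_{il}}\tr_{W^i(n-l)}o^{I^{il}}(u),
\qquad\nu_{il}=h_i-l-s-\frac c{24}.$$
Since $\rho(r)=o(r)$, Lemma \ref{l:cut}(d) shows that this sum has exponential type
less than $2\pi$. So the terms with $|\nu_{il}|\ge1$ cancel. Finitely many pairs
$(i,l)$ remain, and $S$ is the trace function of the sum of those $I^{il}$. \prend

Theorem \ref{t:fin} and Corollary \ref{c:rat} together give back
\cite[Theorem 4.15]{Mi1}.

\section{Modular invariance}
Let $\gamma\in SL(2,\Z)$, let $j_\gamma(\tau)$ be the denominator of $\gamma\tau$, and
fix a branch of $\log j_\gamma$ on $\CH$. For a function $f$ of weight $k\in\C$ put
$f|\gamma=j_\gamma^{-k}\cdot(f\circ\gamma)$. For $S\in C_1(U)$ and $u\in U_{[k]}$ put
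$(S|\gamma)(u)=S(u)|\gamma$. Another branch changes $S|\gamma$ by a scalar. The forms
$E_4,E_6$ and the operator $\partial$ commute with $|\gamma$. Hence
$S|\gamma\in C_1(U)$, as in \cite[Theorem 5.1]{Mi1}.

Set $\|\tau\|=|\tau+i|/\sqrt{\tau_2}$. We call $S$ {\it $\rho$-moderate} if there is
$K\ge0$ such that for each $u\in U$ and some $C=C(u)$,
\begin{equation}\label{moderate}
|S(u,\tau)|\le Ce^{C\rho(\|\tau\|)}|\Delta(\tau)|^{-K}\qquad(\tau\in\CH).
\end{equation}
For $\rho(r)=\log(1+r)$ this says that $\Delta^KS(u,\cdot)$ is bounded by a polynomial
in $|\tau|$ and $1/\tau_2$.

\begin{thm}\label{t:mod}
Let $V$ and $U$ be arbitrary.\\
(a) If (\ref{logint}) holds, the space of $\rho$-moderate trace functions is stable
under all $\gamma\in SL(2,\Z)$.\\
(b) If $U$ satisfies condition $C_{[2,0]}$, the space of all trace functions has
finite dimension and is stable under all $\gamma\in SL(2,\Z)$.
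\end{thm}

\pr We have $\|\gamma\tau\|\le C_\gamma\|\tau\|$,
$|j_\gamma|^2=\tau_2/\im\gamma\tau$ and $\tau_2^{\pm1}\le\|\tau\|^2$. So every power
of $j_\gamma$ is bounded by a power of $\|\tau\|$, and (\ref{moderate}) passes from $S$
to $S|\gamma$. For $\tau_2\ge\delta$ we have
$\|\tau\|\le(1+|\tau_1|)/\sqrt\delta+\sqrt{\tau_2}$ and $\Delta^{-1}=O(|q|^{-1})$. So
(\ref{moderate}) implies (\ref{growth}) with $s=-K-1$. Now (a) follows from
Proposition \ref{p:rec} and Theorem \ref{t:main}. In (b) the space is $C_1(U)$, by
Theorem \ref{t:fin}. \prend

\section{Examples}
In this section we use only the square bracket structure. By the isomorphism of
Section 2.1 we may denote it by $Y$, $\omega$ and $L_n$.

\subsection{Virasoro modules}
Let $\Vir_c$ be the universal Virasoro vertex operator algebra, and let $M(c,k)$ be
the Verma module with highest weight vector $v_k$. Let $\CR=\CM\br\partial$ be the
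graded ring of modular differential operators.

On $\CM\otimes M(c,k)$ consider $D=\partial+\omega\br\zeta$ and
$\mathfrak l=\{\omega\br f:f\in\CE\}$. We have
$$[\omega\br{f_1},\omega\br{f_2}]=\omega\br{f_1'f_2-f_1f_2'}+\tfrac c{12}\Res_zf_1'''f_2.$$
So $\mathfrak l$ is a Lie algebra over $\CM$, and $D$ normalizes it by (\ref{FS}).
Modulo $E_4$ and $E_6$, the operators $\omega\br1$, $D$, $\omega\br{\wp^{(i)}}$ are
nonzero multiples of $L_{-1}$, $L_{-2}$, $L_{-i-3}$. By the
Poincar\'e--Birkhoff--Witt theorem, the $\mathfrak l$-coinvariants of
$\CM\otimes M(c,k)$ are free over $\CM$ on the $D^jv_k$. We identify them with $\CR$
and write $R_w\in\CR$ for the image of $w\in M(c,k)$. Every one point function on a
highest weight module, formal or not, then satisfies
\begin{equation}\label{Rw}
S(w)=R_wS(v_k).
\end{equation}

Let $X=\bigoplus_{k\in k_0+2\N}X_k$ be a graded $\CR$-module, where $X_k$ is a finite
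dimensional space of holomorphic functions on $\CH$, regarded as having weight $k$.
Put
$$U_2=\bigoplus_kM(c,k)\otimes X_k,\qquad\pi:U_2\to X,\quad\pi(w\otimes f)=R_wf.$$
By construction $\pi\mathfrak l=0$ and $\pi D=\partial\pi$.

\begin{lmm}\label{l:desc}
Let $N,N'$ be highest weight modules with generators $a_0,u_0$, and let $\CY$ be an
intertwining operator of type $\binom{U_2}{N\ N'}$ with integral powers of $z$. Put
$G(a,u)=\pi(\CY(a,z)u)$. If $G(a_0,u_0)$ is elliptic, so is every $G(a,u)$.
\end{lmm}

\pr For $f\in\CE$ or $f=\zeta$, the commutator formula gives
$$G(a,\omega\br fu)=(\varepsilon\partial-f\partial_z)G(a,u)
-\sum_{i\ge1}\frac{f^{(i)}}{i!}G(L_{i-1}a,u),$$
where $\varepsilon=0$ in the first case and $\varepsilon=1$ in the second. Let
$N_1\subseteq N$ be stable under the $L_i$ with $i\ge0$, and suppose that
$G(N_1,u_0)$ consists of elliptic series. By (\ref{FS}) and induction on the weight
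of $u$, so does $G(N_1,N')$.

Since $\pi L_{-1}=0$, skew symmetry lets us exchange the roles of $N$ and $N'$.
Applying the argument first to $\C u_0\subseteq N'$ shows that $G(N,u_0)$ is elliptic.
Then apply it with $N_1=N$. \prend

Taking $N=\Vir_c$ and $a_0=\1$, we see that $\pi$ is a one point function on $U_2$.

For example, let $h\ne-\frac12$ and $c=2h(5-8h)/(2h+1)$. Then
$w=(L_{-1}^2-\frac{4h+2}3L_{-2})v_h$ is singular, and $R_w$ is a nonzero multiple of
$\partial$ (cf.\ \cite{GL}). The quotient $U^h$ of $M(c,h)$ by the submodule generated
by $w$ has $\dim U^h/C_{[2,0]}(U^h)\le1$. Since $\partial\eta^{2h}=0$, the space
$C_1(U^h)$ is spanned by a function with $S(v_h)=\eta^{2h}$.

For $U=\Vir_c$ with $c$ real, the trace function of the vacuum module takes its
values in $\CR\chi$, by (\ref{Rw}). It satisfies (\ref{moderate}) for every gauge, so
it falls under Theorem \ref{t:mod}(a).

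\subsection{Modules with prescribed one point functions}
If $M(c,k)$ is irreducible, there is an intertwining operator $\CY_k$ of type
$\binom{M(c,k)}{M(c,1)\ M(c,d)}$ with
$$\CY_k(v_1,z)v_d=z^{k-d-1}\sum_{l\ge0}w_lz^l,\qquad w_0=v_k,$$
for every $d\in\C$; see \cite{Li1}. Here $L_nw_l=(k-d+l)w_{l-n}$ for $n\ge1$. We need
the behaviour of $w_l$ as $c\to\infty$. The counting of powers of $c$ below is
familiar from conformal blocks \cite{FKW}. Let $\mathfrak n$ be the span of
$L_{-1},L_{-3},L_{-4},\dots$, so that $M(c,k)/\mathfrak nM(c,k)=\C[t]v_k$ with
$t=L_{-2}/c$.

\begin{lmm}\label{l:large}
Let $\re k>1$. Then $M(c,k)$ is irreducible for all but countably many $c$, and the
$w_l$ are rational in $c$. As $c\to\infty$ the following hold.\\
(a) $R_{w_l}=O(1/c)$ for $l>0$.\\
(b) The image of $w_{2j}$ in $\C[t]v_k$ is $(\beta_j+O(1/c))t^jv_k$ for a constant
$\beta_j$.\\
(c) If $d=k-1$, then $\beta_1\ne0$ and $\beta_2\ne0$.
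\end{lmm}

\pr Use the basis $b=L_{-n_1}\cdots L_{-n_r}L_{-1}^iv_k$ with $n_1\ge\dots\ge n_r\ge2$,
and write $r=r(b)$. Taking commutators never increases the number of factors $L_n$
with $n\ge2$, or the number with $n\le-2$, and each central term uses up one of each
kind. So the entry $(b,b')$ of the Gram matrix has degree at most $\min(r(b),r(b'))$
in $c$. If $r(b)=r(b')=r$, the coefficient of $c^r$ comes from central terms alone,
and it is nonzero exactly when $b=b'$.

Divide the column $b'$ by $c^{r(b')}$. The resulting matrix tends to an invertible
triangular matrix as $c\to\infty$. This proves generic irreducibility. The pairings
of $w_l$ with the basis do not depend on $c$, so the coefficient of $b$ in $w_l$ is
rational in $c$ and is $O(c^{-r(b)})$. This gives (b).

If $b\ne v_k$ and $r(b)=0$, then $R_b=0$. If $b=L_{-n}b'$ with $n\ge2$, then
$R_b-\delta_{n,2}\partial R_{b'}$ is an $\CM$-combination of the $R_{L_ib'}$ with
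$i\ge-1$. By induction on the level, $R_b$ has degree at most $r(b)-1$ in $c$. This
gives (a).

For (c) we have $L_nw_l=(l+1)w_{l-n}$. Keeping the leading order of each coefficient,
write
\begin{align*}
w_2&\sim(\alpha_2L_{-1}^2+c^{-1}\beta_1L_{-2})v_k,\\
w_4&\sim\bigl(\alpha_4L_{-1}^4+c^{-1}(b_1L_{-2}L_{-1}^2+b_2L_{-3}L_{-1}+b_3L_{-4})
+c^{-2}\beta_2L_{-2}^2\bigr)v_k .
\end{align*}
The equations for $L_1$ give $\alpha_l=(l+1)/\bigl(2k(2k+1)\cdots(2k+l-1)\bigr)$. Those
for $L_2w_2$, $L_4w_4$ and $L_2w_4$ give
\begin{gather*}
6k\alpha_2+\tfrac12\beta_1=3,\qquad120k\alpha_4+5b_3=5,\\
12(3k+2)\alpha_4+\tfrac12b_1=5\alpha_2,\qquad6kb_1+6b_3+\beta_2=5\beta_1 .
\end{gather*}
Hence $\beta_1=\dfrac{12(k-1)}{2k+1}$ and
$\beta_2=\dfrac{24(k-1)(4k-3)}{(2k+1)(2k+3)}$. \prend

Now let $X$ be as in Section 6.1 with $\re k_0>1$, and let $c$ avoid a suitable
countable set. Fix a weight $k$ of $X$ and $j\in\{0,2\}$, and put $d=k+j-1$. For even
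$i\ge0$, let $Q_i(z)=\sum_lR_{w_l}z^l\in1+z^2\CR[[z^2]]$ be the series belonging to
$\CY_{k+i}$. There are unique $D_i\in\CR$ of weight $i$, with $D_0=1$, such that
\begin{equation}\label{Di}
\sum_iz^{i-j}Q_i(z)D_i=\begin{cases}1&(j=0),\\ \wp(z)&(j=2).\end{cases}
\end{equation}
By Lemma \ref{l:large}(a), $D_i$ tends to the coefficient of $z^{i-j}$ on the right
as $c\to\infty$.

Let $U_1=\bigoplus_{k,j}M(c,k+j-1)\otimes X_k$. On the summand $(k,j)$ define
$$\CY(a,z)(u\otimes f)=\sum_i\CY_{k+i}(a,z)u\otimes D_if\qquad(a\in M(c,1)).$$
Each coefficient is a finite sum, for reasons of weight. So $\CY$ is an intertwining
operator of type $\binom{U_2}{M(c,1)\ U_1}$ with integral powers of $z$. Let
$$V_X=\Vir_c\oplus M(c,1),\qquad U_X=U_1\oplus U_2,$$
where $M(c,1)$ is an ideal of square zero. Letting this ideal act by $\CY$ on $U_1$
and by zero on $U_2$ makes $U_X$ a $V_X$-module with finite dimensional weight spaces.
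For $f\in X_k$ we write $\iota(f)=v_k\otimes f\in U_2$.

\begin{prn}\label{p:real}
For all but countably many $c$ the following hold.\\
(a) The map $S_X$ which is $\pi$ on $U_2$ and zero on $U_1$ lies in $C_1(U_X)$, and
$S_X(\iota f)=f$.\\
(b) If $T$ is a formal one point function on $U_X$, then $\sigma=T\circ\iota$ is
$\CM$-linear.
\end{prn}

\pr By (\ref{Di}), $\pi(\CY(v_1,z)(v_d\otimes f))$ is $f$ or $\wp f$. So (a) follows
from Lemma \ref{l:desc}.

For (b), the series $T(\CY(v_1,z)(v_d\otimes f))$ is elliptic. By (\ref{Rw}) and
(\ref{Di}), so is
$$\sum_{i\ge2}z^{i-j}Q_i(z)\bigl(\sigma(D_if)-D_i\sigma(f)\bigr).$$
For $j=0$ it lies in $z\CF[[z]]$, so it vanishes by Lemma \ref{l:ell}. Here $D_2$ is a
nonzero multiple of $\partial$ for generic $c$, because $\beta_1\ne0$. Thus $\sigma$
commutes with $\partial$.

For $j=2$ the term $i=2$ therefore vanishes, and the series is zero again. Now
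$D_4\in\C\partial^2+(3+O(1/c))E_4$, so $\sigma$ commutes with $E_4$. It then commutes
with $14E_6=[\partial,E_4]$. \prend

\subsection{The growth condition is sharp}
Fix a gauge $\rho$, and call a function {\it flat} if it lies in $\CP_s$ for every real $s$.

\begin{lmm}\label{l:flat}
If (\ref{logint}) fails, there is a holomorphic function $f\ne0$ on $\CH$ such that
$f\circ\gamma$ is flat for every $\gamma\in SL(2,\Z)$.
\end{lmm}

\pr Put
$$F(\tau)=\int_1^\infty\frac{\tau^2}{r(r-i\tau)}\,\rho'(r)\,dr .$$
As $\rho'$ decreases, $F$ is holomorphic and $|F(\tau)|\le C|\tau|^2$ on $\CH$. With
$w=-i\tau/r$ the kernel equals $1-w-(1+w)^{-1}$. Its real part is at most
$$\min\Bigl(1,\frac{\tau_1^2}{r^2}\Bigr)-\frac{\tau_2^2}{r(r+\tau_2)} .$$
The integral of the first term is at most $2\rho(1+|\tau_1|)$, because
$r\rho'(r)\le\rho(r)$. The integral of the second, divided by $\tau_2$, increases to
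$\int_1^\infty\rho'(r)\,dr/r$ as $\tau_2\to\infty$. This is infinite, by integration by
parts. Hence $e^{\epsilon F}$ is flat for every $\epsilon>0$.

Let $\gamma_1,\gamma_2,\dots$ represent $\Gamma_\infty\backslash SL(2,\Z)$, where
$\Gamma_\infty$ is the stabilizer of $\infty$. Let $m_j$ be the largest absolute value
of an entry of $\gamma_j$, and put
$$f=\exp\sum_j2^{-j}m_j^{-2}\,F\circ\gamma_j .$$
Given $\gamma$, exactly one $\gamma_j\gamma$ acts as a translation. For the others,
$|\gamma_j\gamma\tau|\le C_\gamma m_j+1/\tau_2$, so their total contribution is bounded
on each half-plane $\tau_2\ge\delta$. Thus $f\circ\gamma$ is flat. \prend

\begin{thm}\label{t:sharp}
Let $\rho$ be a gauge for which (\ref{logint}) fails. Then there are $V$, $U$,
$S\in C_1(U)$ and $u\in U$ such that every $S|\gamma$ has growth $\rho$ and
$S(u,\cdot)\ne0$, while every trace function vanishes on $u$. In particular $S$ is not
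a limit of linear combinations of trace functions.
\end{thm}

\pr Give the function $f$ of Lemma \ref{l:flat} weight $2$. Let
$f_n=E_4^{4n}\Delta^{-n}f$, of weight $2+4n$, and let $X=\sum_{n\ge0}\CR f_n$. Each $X_k$
has finite dimension, and all modular transforms of its elements are flat. Take
$V=V_X$, $U=U_X$, $S=S_X$ and $u=\iota(f)$. Then $S(u)=f$, and every $S|\gamma$ has
growth $\rho$ with $s=0$.

If $T$ is a formal one point function, Proposition \ref{p:real}(b) gives
$E_4^{4n}T(u)=\Delta^nT(\iota f_n)$. In $\CF$ the form $E_4$ is a unit and $\Delta$ is
divisible by $y$. So $T(u)\in y^n\CF$ for all $n$, and $T(u)=0$. Now apply Proposition
\ref{p:rec}. \prend

\subsection{All vector-valued modular forms occur}
A holomorphic function $f$ on $\CH$ is a {\it component of a vector-valued modular
form} of weight $k\in\C$ if the $f|\gamma$ span a finite dimensional space whose
elements are $O(e^{K\tau_2})$ for some $K$ as $\tau_2\to\infty$, uniformly for
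$0\le\tau_1\le1$.

\begin{thm}\label{t:all}
A function $f$ is a component of a vector-valued modular form of weight $k$ if and
only if $f=S(u,\cdot)$ for some vertex operator algebra $V$, some module $U$ satisfying
$C_{[2,0]}$, some trace function $S$ and some $u\in U_{[k]}$.
\end{thm}

\pr The ``if'' part follows from Theorems \ref{t:fin} and \ref{t:mod}. Conversely, let
$f\ne0$ be given. Choose $r>0$ with $\re k+r/2>1$, and put $f_0=\eta^rf$ and
$X=\CR f_0$.

{\it Step 1: $X$ is finitely generated over $\CM$.} This is well known, cf.\
\cite{MM,Ga}. Let $F$ be a column formed from a basis of the span of the $f_0|\gamma$,
of length $n$. The Wronskian $\det(F,\partial F,\dots,\partial^{n-1}F)$ is a nonzero
modular form with a multiplier. It has finite order at the cusp and finitely many
orbits of zeros. For homogeneous $R\in\CR$, Cramer's rule gives
$RF=\sum_{i<n}g_i\partial^iF$. The $g_i$ are meromorphic modular forms whose poles, in
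$\CH$ and at the cusp, are bounded independently of $R$. So $\CR F$ embeds in $\CM^n$,
and $X$ is a quotient of $\CR F$.

{\it Step 2: the module.} The summand $U_1$ prevents $U_X$ from satisfying
$C_{[2,0]}$, so we give it a charge. Let $K$ be the lattice vertex operator algebra of
type ${\sf E}_8$. Write $K=K^+\oplus K^-$, where $K^+$ is the subalgebra of the
sublattice ${\sf D}_8$ and $K^-$ belongs to the other coset. Put
$$V'=\Vir_c\otimes K^+\oplus M(c,1)\otimes K^-,\qquad
U'=U_2\otimes K^+\oplus U_1\otimes K^- .$$
Then $V'$ is a subalgebra of $V_X\otimes K$ with the same Virasoro element, and $U'$ is
a $V'$-module.

A tensor product of one point functions is a one point function, since a product of
elliptic series is elliptic. So if $Z$ is the trace function of $K$, then
$S_X\otimes Z$ restricts to some $S'\in C_1(U')$. The functions $Z(\1)$ and
$Z(\omega)=\partial Z(\1)$ are nonzero multiples of $E_4\eta^{-8}$ and $E_6\eta^{-8}$.
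Hence a linear combination $u'$ of $\iota(E_4^2f_0)\otimes\1$ and
$\iota(E_6f_0)\otimes\omega$ has $S'(u')=\eta^{16}f_0$.

{\it Step 3: $U'$ satisfies $C_{[2,0]}$ for all but countably many $c$.} The Cartan
subalgebra of $K^+_1$ has no zero weight on $K^-$, so
$U_1\otimes K^-\subseteq C_{[2,0]}(U')$. Let $C_2(\cdot)$ denote the span of the vectors
$a[-2]u$. The algebra $A=K^+/C_2(K^+)$ is finite dimensional and local, because lattice
vertex operator algebras are $C_2$-cofinite. Let $A_+$ be its maximal ideal.

We have $U_2/\mathfrak nU_2=X[t]$. So $U'/C_{[2,0]}(U')$ is a quotient of
$(X[t]\otimes A)/J$, where $J$ is the image of $C_2(U')\cap(U_2\otimes K^+)$. The space
$J$ is a $\C[t]\otimes A$-submodule, since the operators $a[-1]$ preserve $C_2(U')$. As
$A_+$ is nilpotent, it suffices to show that the image $\bar J$ of $J$ in
$X[t]=X[t]\otimes A/A_+$ has finite codimension.

Choose $p,p'\in K^-_1$ with $p[1]p'=\1$. Then $Y(p,z)p'$ has image $z^{-2}$ in
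$(A/A_+)((z))$. The coefficients of the positive powers of $z$ in
$\CY(v_1,z)(v_d\otimes e)\otimes Y(p,z)p'$ lie in $C_2(U')$, for each homogeneous
$e\in X$. So $\bar J$ contains the images of the coefficients of $z^4$ and $z^6$ in
$\CY(v_1,z)(v_d\otimes e)$. By Lemma \ref{l:large} and (\ref{Di}), these are rational in
$c$ and have limits as $c\to\infty$. The coefficient of $z^4$ for $j=0$, and those of
$z^4$ and $z^6$ for $j=2$, have limits of the form
$$\beta_2t^2e,\qquad5E_6e+t(\cdots),\qquad7E_8e+t(\cdots).$$
Here $\beta_2\ne0$, and $E_8$ is a nonzero multiple of $E_4^2$. By Step 1,
$X/(E_6X+E_4^2X)$ has finite dimension. So the limits generate a graded
$\C[t]$-submodule which contains all but finitely many weight spaces of $X[t]$. For
each of these weight spaces, some determinant is a rational function of $c$ which does
not vanish at $\infty$. Thus $\bar J$ contains all of them unless $c$ lies in a
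countable set.

{\it Step 4.} Tensor $U'$ with the module $U^h$ of Section 6.1, where $h=-8-r/2$. The
product satisfies $C_{[2,0]}$ over the tensor product of the two algebras. It has a one
point function with value $\eta^{2h+16}f_0=f$ on the vector $u'\otimes v_h$, which has
weight $k$. By Theorem \ref{t:fin} this is a trace function. \prend

\begin{thebibliography}{DGRZ}
\bibitem[AEL]{AEL} T.~Arakawa, J.~van Ekeren and H.~Li, Modular invariance of
characters of quasi-lisse vertex algebras, arXiv:2605.29921.
\bibitem[AK]{AK} T.~Arakawa and K.~Kawasetsu, Quasi-lisse vertex algebras and modular
linear differential equations, arXiv:1610.05865.
\bibitem[AN]{AN} Y.~Arike and K.~Nagatomo, Some remarks on pseudo-trace functions for
orbifold models associated with symplectic fermions, arXiv:1104.0068.
\bibitem[CM]{CM} T.~Creutzig and A.~Milas, False theta functions and the Verlinde
formula, Adv. Math. 262 (2014).
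\bibitem[CR]{CR} T.~Creutzig and D.~Ridout, Logarithmic conformal field theory: beyond
an introduction, J. Phys. A 46 (2013).
\bibitem[DGRZ]{DGRZ} C.~Dong, X.~Gao, L.~Ren and Y.~Zhu, Zhu's algebra and
$C_2$-cofiniteness of vertex operator algebras, arXiv:2612.50767.
\bibitem[DLM]{DLM} C.~Dong, H.~Li and G.~Mason, Twisted representations of vertex
operator algebras, Math. Ann. 310 (1998).
\bibitem[DRXZ]{DRXZ} C.~Dong, L.~Ren, F.~Xu and Y.~Zhu, The equivalence of rationality
and $C_2$-cofiniteness for unitary vertex operator algebras, arXiv:2612.44915.
\bibitem[Fi]{Fi} F.~Fiordalisi, Logarithmic intertwining operators and genus-one
correlation functions, arXiv:1602.03250.
\bibitem[FKW]{FKW} A.~L.~Fitzpatrick, J.~Kaplan and M.~T.~Walters, Virasoro conformal
blocks and thermality from classical background fields, JHEP 11 (2015).
\bibitem[FZ]{FZ} I.~Frenkel and Y.~Zhu, Vertex operator algebras associated to
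representations of affine and Virasoro algebras, Duke Math. J. 66 (1992).
\bibitem[GL]{GL} M.~Gaberdiel and S.~Lang, Modular differential equations for torus
one-point functions, arXiv:0810.0106.
\bibitem[Ga]{Ga} T.~Gannon, The theory of vector-valued modular forms for the modular
group, arXiv:1310.4458.
\bibitem[GZ]{GZ} B.~Gui and H.~Zhang, How are pseudo-$q$-traces related to (co)ends?,
arXiv:2508.04532.
\bibitem[Hu1]{Hu1} Y.-Z.~Huang, Differential equations, duality and modular
invariance, Commun. Contemp. Math. 7 (2005).
\bibitem[Hu2]{Hu2} Y.-Z.~Huang, Modular invariance of (logarithmic) intertwining
operators, Comm. Math. Phys. 405 (2024).
\bibitem[In]{In} A.~E.~Ingham, A note on Fourier transforms, J. London Math. Soc. 9
(1934).
\bibitem[LL]{LL} J.~Lepowsky and H.~Li, Introduction to Vertex Operator Algebras and
Their Representations, Birkh\"auser, 2004.
\bibitem[Li1]{Li1} H.~Li, Determining fusion rules by $A(V)$-modules and bimodules,
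J. Algebra 212 (1999).
\bibitem[Li2]{Li2} H.~Li, Regular representations of vertex operator algebras, Commun.
Contemp. Math. 4 (2002).
\bibitem[MM]{MM} C.~Marks and G.~Mason, Structure of the module of vector-valued
modular forms, arXiv:0901.4367.
\bibitem[Mi1]{Mi1} M.~Miyamoto, Intertwining operators and modular invariance, arXiv
preprint, October 2000.
\bibitem[Mi2]{Mi2} M.~Miyamoto, Modular invariance of vertex operator algebras
satisfying $C_2$-cofiniteness, Duke Math. J. 122 (2004).
\bibitem[SYZ]{SYZ} P.~Shan, W.~Yan and Y.~Zhu, Elliptic coinvariants of quasi-lisse
vertex operator algebras, arXiv:2611.36266.
\bibitem[Ya]{Ya} H.~Yamauchi, Orbifold Zhu theory associated to intertwining
operators, arXiv:math/0201054.
\bibitem[Zh]{Zh} Y.~Zhu, Modular invariance of characters of vertex operator algebras,
J. Amer. Math. Soc. 9 (1996).
\end{thebibliography}

\end{document}
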